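\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Baff}{\mathbb{B}_{\mathrm{aff}}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf{m}}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
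\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\wg}{\widetilde{\mathfrak{g}}}
\newcommand{\wN}{\widetilde{\mathcal{N}}}
\newcommand{\uw}{\underline{w}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dqc}{\calD^b_{\mathrm{qc}}}

\title[Affine braid group actions over $\Z$]{Affine braid group actions on Springer resolutions: a short proof over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric proof of a theorem of Bezrukavnikov and Riche: the extended affine braid group acts on the derived categories of coherent sheaves on the Grothendieck and Springer resolutions, the lift $T_w$ of a Weyl group element acts through the closure of the graph of $w$, and this closure is Cohen--Macaulay. The proof is a variation on Seshadri's argument for the normality of Schubert varieties. It works over $\Z$, so the description of the kernels holds in every characteristic.
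\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}

The purpose of this paper is to prove the main theorem of \cite{BR} by elementary algebraic geometry.

Let $\wg$ be the Grothendieck resolution attached to a simply connected semisimple group, and let $\wN \subset \wg$ be the Springer resolution. The Weyl group $W$ acts on the regular semisimple part of $\wg$. Let $Z_w \subset \wg \times \wg$ be the closure of the graph of $w$. Bezrukavnikov and Riche showed that the convolution of these correspondences satisfies
\[
\calO_{Z_v} \star \calO_{Z_w} \ \cong \ \calO_{Z_{vw}} \qquad \text{when } \ell(vw)=\ell(v)+\ell(w),
\]
and that each $Z_w$ is Cohen--Macaulay. Together with line bundles, these kernels define an action of the extended affine braid group $\Baff$ on $\calD^b\Coh(\wg)$, and a compatible action on $\calD^b\Coh(\wN)$.

Our proof rests on one observation. For a simple reflection $s$, the correspondence $Z_s$ is a family of Atiyah flops. If a cohomology sheaf of a complex meets a flopping line in a finite nonempty set, then after applying the flop functor, \emph{or its inverse}, the cohomology sheaf in the same degree has the whole line in its support. Now take complexes indexed by $W$ which these functors permute. In a given degree, the union of their supports must contain every flopping line it meets. Such lines connect the flag variety, so the union is either empty or reaches the open Bruhat cell, over which the $Z_w$ are smooth.

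We use this twice. The first application shows that $Z_w$ is normal, and the formula for convolutions follows by a short induction. The second shows that $Z_w$ is Cohen--Macaulay. The braid relations require no separate proof. The only computation takes place in $\mathrm{SL}_2$.

\subsection{}

We now compare this with earlier work. The action first arose from intertwining functors for Lie algebras in positive characteristic \cite{BMR2}, and it is an ingredient in the proof of Lusztig's conjectures in \cite{BM}. Geometric constructions were given in type $\mathbf{A}$ in \cite{KT, CK}, and for groups without a factor $\mathbf{G}_2$, by a case-by-case study in rank two, in \cite{Ri}.

The proof in \cite{BR} has two parts. The braid relations are obtained from the action on line bundles, semiorthogonality, and a study of regular elements of $\frakg^*$. The kernels are then identified by means of the localization theory of \cite{BMR, BMR2}, translation functors and baby Verma modules. This second part requires the characteristic $p$ to exceed the Coxeter number $h$, and characteristic zero is reached by lifting to $\Z[\frac{1}{h!}]$. An approach over $\mathbb{C}$ through Saito's mixed Hodge modules is proposed in \cite{BR}; see \cite{DV, BLM} for results on associated graded sheaves in this direction. Normality of $Z_w$, in characteristic zero or large characteristic, was deduced from the Cohen--Macaulay property in \cite[\S 2]{BHS}.

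None of these results or theories is used below. As far as we know, the description of the kernels and the Cohen--Macaulay property are new for $p \leq h$. We claim no new case of the existence of the action, which is used in all characteristics in \cite{MR}.

Two debts should be made explicit. The idea of moving a bad locus by minimal parabolic subgroups comes from Seshadri's proof that Schubert varieties are normal \cite{Se}; see the account in \cite[\S 2.1]{Br}. That proof uses the action of a minimal parabolic subgroup on the Schubert varieties it stabilizes. No such action is available here, and the invertibility of the flop functor takes its place. Secondly, the rank one facts of \S\ref{ss:simple} and the passage to $\wN$ in \S\ref{ss:springer} are adapted from \cite[\S 1.10]{BR} and \cite[\S\S 1, 4]{Ri} (for flops, compare \cite{BO}). We prove them in full, over $\Z$.

\subsection{Contents of the paper}

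Section \ref{sec:statement} states the theorems and treats simple reflections. Section \ref{sec:kernels}, which contains the new argument, identifies the kernels on $\wg$. In Section \ref{sec:action} we deduce the action, the case of $\wN$, and the statements over other base rings. Numbered references to \cite{BR} are to its January 2011 arXiv version, whose conventions we follow.

\section{Statement of the results}
\label{sec:statement}

\subsection{Notation}
\label{ss:notation}

Schemes and products are over $\Z$ unless otherwise indicated, and dimension means Krull dimension. Fix a split simply connected semisimple group $G$, a split maximal torus $T$ and a Borel subgroup $B \supset T$. Write $\frakt \subset \frakb \subset \frakg$ for the Lie algebras, and $\frakn$ for the Lie algebra of the unipotent radical of $B$. The set $\Phi^+$ of positive roots consists of the weights of $\frakg/\frakb$, and $\rho$ is their half sum. Put $N=\#\Phi^+$ and $d=\mathrm{rk}_{\Z}\,\frakg$, so that $\dim \frakt^*=d-2N+1$. Let $\bbX$ be the weight lattice, $W$ the Weyl group, $\scS$ the set of simple reflections and $w_0$ the longest element.

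The coroot $\beta^\vee$ gives an element $h_\beta \in \frakt$, which we view as a function on $\frakt^*$. As $G$ is simply connected, the $h_\beta$ ($\beta \in \Phi^+$) are primitive vectors of $\frakt$. They are pairwise non-proportional.

We take as the definition of $\Baff$ its Bernstein presentation (see the appendix to \cite{Ri}). The generators are $T_s$ ($s \in \scS$) and $\theta_\lambda$ ($\lambda \in \bbX$), and the relations are:
\begin{itemize}
\item[(i)] $T_sT_tT_s\cdots=T_tT_sT_t\cdots$, where the number of factors on each side is the order of $st$;
\item[(ii)] $\theta_\lambda\theta_\mu=\theta_{\lambda+\mu}$;
\item[(iii)] $T_s\theta_\lambda=\theta_\lambda T_s$ if $s=s_\alpha$ and $\langle\lambda,\alpha^\vee\rangle=0$;
\item[(iv)] $\theta_\lambda=T_s\theta_{\lambda-\alpha}T_s$ if $s=s_\alpha$ and $\langle\lambda,\alpha^\vee\rangle=1$.
\end{itemize}
Actions on categories are weak actions, that is, homomorphisms to the group of autoequivalences up to isomorphism.

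Let $\calB=G/B$, and consider
\[
\wg=\{(\xi,gB) \in \frakg^* \times \calB \mid \xi|_{g\frakn}=0\}, \qquad
\nu : \wg \to \frakt^*, \quad (\xi,gB) \mapsto (g^{-1}\xi)|_{\frakt}.
\]
Let $i : \wN=\nu^{-1}(0) \hookrightarrow \wg$ be the inclusion. The group $G \times \Gm$ acts on both schemes, with $t \in \Gm$ multiplying $\xi$ by $t^2$. Tensoring with the tautological character of $\Gm$ is denoted $\langle 1\rangle$. We write $\calF(\lambda)$ and $\calF(\lambda,\mu)$ for twists by line bundles pulled back from $\calB$ and $\calB \times \calB$. The canonical bundle of $\wg$ is trivial, because $\omega_\calB=\calO(-2\rho)$ and $\det(\frakg/\frakn)$ has weight $2\rho$.

Let $Z=\wg \times_{\frakg^*} \wg$, and let $\nu_1,\nu_2 : Z \to \frakt^*$ be given by $\nu$ on the two factors. By the Bruhat decomposition, $Z$ is the disjoint union of its parts $C_w$ lying over the orbits $G \cdot (B,w^{-1}B) \subset \calB \times \calB$. Each $C_w$ is a vector bundle over this orbit, with fiber $(\frakg/(\frakn+w^{-1}\frakn))^*$. Define
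\[
Z_w=\overline{C_w} \ \ \text{(reduced structure)}, \qquad Z_w'=Z_w \cap (\wN \times \wg) \ \ \text{(as a scheme)}.
\]
In particular $Z_1$ is the diagonal $\Delta$. The description of $C_w$ gives the following facts.
\begin{itemize}
\item[(a)] $C_w$ is smooth over $\Z$, with geometrically irreducible fibers of dimension $d$. Hence $Z_w$ is integral, flat over $\Z$, and of dimension $d+1$.
\item[(b)] $\nu_1 : C_w \to \frakt^*$ is smooth and surjective, with fibers of dimension $2N$.
\item[(c)] $\nu_2=w\nu_1$ on $C_w$, hence on $Z_w$. So $Z_w'$ is a subscheme of $\wN \times \wN$.
\item[(d)] Let $\Omega \subset \wg \times \wg$ be the open subset where the two Borel subgroups are opposite. Then $Z_w \cap \Omega$ is empty if $w \neq w_0$, and is $C_{w_0}$ if $w=w_0$. In both cases it is smooth.
\end{itemize}

\subsection{Convolution}
\label{ss:convolution}

For a smooth scheme $X$, let $\Dqc(X)$ be the bounded derived category of complexes with quasi-coherent cohomology. Given smooth schemes $X_1,X_2,X_3$ and objects $\calG \in \Dqc(X_1 \times X_2)$, $\calF \in \Dqc(X_2 \times X_3)$, we set
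\[
\calF \star \calG=R\pr_{13*}\bigl(\pr_{12}^*\calG \otimes^L \pr_{23}^*\calF\bigr).
\]
This product is associative, and the structure sheaves of diagonals are units. For $X_1=\mathrm{Spec}\,\Z$, the functor $\calF \star (-)$ is the integral transform with kernel $\calF$. It preserves $\calD^b\Coh$ if $\calF$ is coherent with support proper over $X_3$. The same definitions apply to equivariant sheaves, compatibly with forgetting the equivariance.

Let $\calL$ be a line bundle on a closed subscheme $Y \subset \wg \times \wg$ with projections $p_1,p_2$, and put $\bar p_k=\id \times p_k : \wg \times Y \to \wg \times \wg$. The projection formula gives
\begin{equation}
\label{eq:pullpush}
\calL \star \calF \ \cong \ R\bar p_{2*}\bigl(\calL \otimes L\bar p_1^*\calF\bigr) \qquad \text{for } \calF \in \Dqc(\wg \times \wg).
\end{equation}
Thus left convolution acts on the second factor, and the first factor is a parameter.

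\subsection{Statement}
\label{ss:statement}

Let $R$ be a localization of $\Z$ (possibly $\Z$ itself) or any field. A subscript $R$ denotes base change, except that $Z_{w,R}$ is defined as the reduced closure of $C_{w,R}$, and $Z'_{w,R}$ as its intersection with $\wN_R \times_R \wg_R$.

\begin{thm}
\label{thm:action}
The group $\Baff$ acts on $\calD^b\Coh^{G_R \times \Gm}(\wg_R)$ and on $\calD^b\Coh^{G_R \times \Gm}(\wN_R)$, in such a way that
\begin{enumerate}
\item $T_s$ acts by the kernel $\calO_{Z_{s,R}}\langle 1\rangle$, respectively $\calO_{Z'_{s,R}}\langle 1\rangle$;
\item $\theta_\lambda$ acts by tensoring with $\calO(\lambda)$.
\end{enumerate}
The defining relations hold for the kernels themselves, and the functors $i_*$ and $Li^*$ intertwine the two actions. The same is true for the non-equivariant categories.
\end{thm}

\begin{thm}
\label{thm:kernels}
Let $w=s_1\cdots s_n$ be a reduced expression, with $s_k=s_{\alpha_k}$.
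\begin{enumerate}
\item There are $G_R \times \Gm$-equivariant isomorphisms
\[
\calO_{Z_{s_1,R}} \star \cdots \star \calO_{Z_{s_n,R}} \cong \calO_{Z_{w,R}}, \qquad
\calO_{Z'_{s_1,R}} \star \cdots \star \calO_{Z'_{s_n,R}} \cong \calO_{Z'_{w,R}},
\]
where the convolutions are taken on $\wg_R$ and on $\wN_R$ respectively.
\item The scheme $Z_{w,R}$ is Cohen--Macaulay, with dualizing sheaf
\[
\calO_{Z_{s_1,R}}(-\rho,\rho-\alpha_1) \star \cdots \star \calO_{Z_{s_n,R}}(-\rho,\rho-\alpha_n).
\]
The same holds with $Z'$ in place of $Z$.
\end{enumerate}
\end{thm}

\begin{remark}
These statements contain Theorems 1.3.1, 1.3.2, 1.6.1, 2.1.1 and 2.2.1 of \cite{BR}. In the last of these the factors of the dualizing sheaf are listed in the opposite order. That product is supported on $Z_{w^{-1}}$, and becomes the sheaf above after the two copies of $\wg$ are exchanged.
\end{remark}

Until \S\ref{ss:scalars} we take $R=\Z$.

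\subsection{Simple reflections}
\label{ss:simple}

Fix $s=s_\alpha \in \scS$. Let $P_s \supset B$ be the minimal parabolic subgroup, $\frakn_s$ the Lie algebra of its unipotent radical, and $\calP_s=G/P_s$. The map $\calB \to \calP_s$ is a $\bbP^1$-bundle with relative tangent bundle $\calO(\alpha)$. Put
\[
\wg_s=\{(\xi,gP_s) \mid \xi|_{g\frakn_s}=0\}, \qquad \pi : \wg \to \wg_s, \qquad D=\wg \times_{\wg_s} \wg.
\]
Restricting $\xi$ to the line $g\frakn/g\frakn_s$ defines a section $q$ of $\calO(\alpha)$ on $\wg_s \times_{\calP_s} \calB$, whose zero scheme is $\wg$. Hence $D$ is the zero scheme of $q$ in the $\bbP^1$-bundle $\bbP=\wg \times_{\calP_s} \calB$ over $\wg$.

Let us compute $q$ on $\bbP$, using a local section $g$ of $G \to \calB$. Let $e_\alpha,h_\alpha,e_{-\alpha}$ be the standard basis of the root $\mathfrak{sl}_2$. If $\left(\begin{smallmatrix} * & z_1 \\ * & z_0\end{smallmatrix}\right) \in \mathrm{SL}_2$, it conjugates $e_{-\alpha}$ to $z_0^2e_{-\alpha}+z_0z_1h_\alpha-z_1^2e_\alpha$. Since $\xi(ge_{-\alpha})=0$ on $\wg$, we find, in homogeneous coordinates $[z_0:z_1]$ on the fibers of $\bbP$,
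\begin{equation}
\label{eq:q}
q=z_1(az_0-cz_1), \qquad \text{where } a=\xi(gh_\alpha)=h_\alpha \circ \nu, \quad c=\xi(ge_\alpha).
\end{equation}
The functions $a,c$ are part of a system of linear coordinates on the fibers of $\wg \to \calB$. So the divisor $az_0=cz_1$ is a vector bundle over $\calB \times_{\calP_s} \calB$. The divisor $z_1=0$ is $\Delta$, and $D \smallsetminus \Delta=C_s$. We conclude that
\[
Z_s=\{az_0=cz_1\} \subset \bbP, \qquad D=\Delta+Z_s.
\]
Set $E=\Delta \cap Z_s$, and
\[
\calK_s=\calO_{Z_s}, \qquad \calK_s^\dagger=\calO_{Z_s}(-E).
\]
Both sheaves are invariant under the exchange of the two factors, as $C_s$ and $\Delta$ are.

\begin{lem}
\label{lem:Zs}
The scheme $Z_s$ is smooth over $\Z$. Let $p : Z_s \to \wg$ be either projection.
\begin{enumerate}
\item $p$ is an isomorphism over the locus $h_\alpha \circ \nu \neq 0$. Its fiber over a point $(0,x)$ is a copy of the fiber of $\calB \to \calP_s$ through $x$.
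\item On quasi-coherent sheaves, $Lp^*$ lives in degrees $-1,0$ and $Rp_*$ in degrees $0,1$. Moreover $Rp_*\calO_{Z_s}=\calO_{\wg}$. The same holds for $\bar p=\id \times p$.
\item The relative dualizing sheaf of $p$ is $\calK_s^\dagger$, up to a shift of grading.
\item If $\langle\lambda,\alpha^\vee\rangle=1$, then $\calK_s^\dagger \cong \calO_{Z_s}(-\lambda,\lambda-\alpha)$ equivariantly.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may take $p=p_1$. Smoothness and (1) are read off from the equation of $Z_s$. For (2), use the resolution $\calO_\bbP(-Z_s) \to \calO_\bbP$ of $\calO_{Z_s}$, whose first term has degree $-1$ on the fibers of $\bbP$. Since $D$ is a relative anticanonical divisor of $\bbP$, we have $\omega_{\bbP/\wg}(Z_s) \cong \calO_\bbP(-\Delta)$, and (3) follows by adjunction.

For (4), the direct image of $\calO_\calB(\lambda)$ on $\calP_s$ is a rank two bundle $V$, and on $\calB$ there is an exact sequence $\calO(\lambda-\alpha) \hookrightarrow V \twoheadrightarrow \calO(\lambda)$. The diagonal of $\calB \times_{\calP_s} \calB$ is the zero scheme of the composition $\calO(0,\lambda-\alpha) \to V \to \calO(\lambda,0)$, and $E$ is its inverse image in $Z_s$.
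\end{proof}

\begin{prop}
\label{prop:inverse}
Equivariantly, $\calK_s^\dagger \star \calK_s \cong \calO_\Delta\langle -2\rangle \cong \calK_s \star \calK_s^\dagger$.
\end{prop}

\begin{proof}
In $\Delta$, the divisor $E$ is cut out by the $G$-invariant function $a$, of weight $-2$. So the equality $D=\Delta+Z_s$ yields exact sequences
\[
\calK_s^\dagger \hookrightarrow \calO_D \twoheadrightarrow \calO_\Delta, \qquad
\calO_\Delta\langle -2\rangle \hookrightarrow \calO_D \twoheadrightarrow \calK_s.
\]
By \eqref{eq:q}, $q$ is a non-zero-divisor on $\bbP$, so the fiber product defining $D$ is Tor-independent. Writing $\bar\pi=\id \times \pi$, base change gives $\calO_D \star (-) \cong L\bar\pi^*R\bar\pi_*$, and the restriction $\calO_D \to \calO_\Delta$ induces the counit of adjunction.

On $Z_s$, the map $\bar\pi$ is $p_1$ followed by the embedding of $\wg$ as the graph of $\pi$. By Lemma \ref{lem:Zs}(2), $R\bar\pi_*\calK_s$ is therefore the structure sheaf of this graph. Its derived inverse image is $\calO_D$, and the counit is the restriction $\calO_D \to \calK_s$. Applying $(-) \star \calK_s$ to the first sequence and comparing with the second, we get $\calK_s^\dagger \star \calK_s \cong \calO_\Delta\langle -2\rangle$. Exchanging the two factors reverses the order of convolution, which gives the other isomorphism.
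\end{proof}

\section{Identification of the kernels}
\label{sec:kernels}

In this section $\calO$ denotes the structure sheaf of $\wg \times \wg$, and complexes lie in $\Dqc(\wg \times \wg)$ unless otherwise stated.

\subsection{A vanishing criterion}

Let $\bk$ be an algebraically closed field. We regard $\calB \times \calB$ as the zero section of $\wg \times \wg$. An \emph{$s$-line} is a set of $\bk$-points of the form $\{x\} \times \Lambda$, where $x \in \calB(\bk)$ and $\Lambda$ is a fiber of $\calB(\bk) \to \calP_s(\bk)$.

\begin{lem}
\label{lem:line}
Let $\calF$ be a complex, and let $\calG=\calL \star \calF$, where $\calL$ is $\calK_s$ or $\calK_s^\dagger$. Suppose that $\calH^m(\calF)$ is coherent, and that its support meets an $s$-line $L$ in a finite nonempty set. Then $\calH^m(\calG)$ has a nonzero stalk at every point of $L$.
\end{lem}

\begin{proof}
Put $\calF'=\calL \otimes L\bar p_1^*\calF$ and $\calM=\calL \otimes \bar p_1^*\calH^m(\calF)$, so that $\calG=R\bar p_{2*}\calF'$ by \eqref{eq:pullpush}. Each of the functors $L\bar p_1^*$ and $R\bar p_{2*}$ lives in two consecutive degrees, so its hypercohomology spectral sequence degenerates. We obtain an injection and a surjection
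\[
\calM \hookrightarrow \calH^m(\calF'), \qquad \calH^m(\calG) \twoheadrightarrow \bar p_{2*}\calH^m(\calF').
\]
Hence $\bar p_{2*}\calM$ is a subquotient of $\calH^m(\calG)$.

Let $y \in L$. By Lemma \ref{lem:Zs}(1), $\bar p_1$ maps the fiber $\bar p_2^{-1}(y)$ bijectively onto $L$. Since $\Supp\,\calM=\bar p_1^{-1}(\Supp\,\calH^m(\calF))$, this fiber meets $\Supp\,\calM$ in a finite nonempty set. As $\bar p_2$ is proper, $\Supp\,\calM$ is finite over a neighborhood of $y$. Therefore $(\bar p_{2*}\calM)_y \neq 0$.
\end{proof}

\begin{prop}
\label{prop:vanishing}
Let $(\calF_w)_{w \in W}$ be complexes such that, whenever $s \in \scS$ and $sw>w$, the complex $\calF_{sw}$ is isomorphic to $\calK_s \star \calF_w$ or to $\calK_s^\dagger \star \calF_w$. Let $m \in \Z$. Suppose that each $\calH^m(\calF_w)$ is coherent, has $\Gm$-stable support, and vanishes on $\Omega$. Then $\calH^m(\calF_w)=0$ for all $w$.
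\end{prop}

\begin{proof}
By Proposition \ref{prop:inverse}, the relation between $\calF_w$ and $\calF_{sw}$ holds for $sw<w$ as well. Consider the closed set
\[
\Sigma=\bigcup_{w \in W} \Supp\,\calH^m(\calF_w).
\]
If $\Sigma$ meets an $s$-line $L$, then $\Sigma$ contains $L$. Indeed, some $\Supp\,\calH^m(\calF_w)$ meets $L$. Either it contains $L$, or the intersection is finite, and then $\Supp\,\calH^m(\calF_{sw})$ contains $L$ by Lemma \ref{lem:line}.

Assume that $\Sigma$ is nonempty. Being closed and $\Gm$-stable, it contains a point $(x,x')$ of the zero section, over some algebraically closed field $\bk$. The subgroups $P_s(\bk)$ generate $G(\bk)$, so any two points of $\{x\} \times \calB(\bk)$ are joined by a chain of $s$-lines, for various $s$. Hence $\Sigma$ contains $\{x\} \times \calB(\bk)$. This set meets $\Omega$, a contradiction.
\end{proof}

\subsection{The kernels in codimension one}

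For a reduced word $\uw=(s_1,\dots,s_n)$ with product $w$, put
\[
\calK_{\uw}=\calK_{s_1} \star \cdots \star \calK_{s_n}.
\]
By Lemma \ref{lem:Zs}(2) we have $\calK_s \star \calO=\calO$. Starting from the restriction $\calO \to \calO_\Delta$ and convolving on the left with $\calK_{s_n},\dots,\calK_{s_1}$, we thus obtain a morphism
\[
u_{\uw} : \calO \to \calK_{\uw}.
\]

For $\beta \in \Phi^+$, let $U_\beta \subset \frakt^*$ be the open set where $h_\gamma$ is invertible for all $\gamma \in \Phi^+ \smallsetminus \{\beta\}$. Let $U^\circ$ be the union of the $U_\beta$. We denote by
\[
j : \nu^{-1}(U^\circ) \times \wg \hookrightarrow \wg \times \wg
\]
the inclusion, and put $Z_w^\circ=j^{-1}(Z_w)$.

\begin{lem}
\label{lem:codim1}
\begin{enumerate}
\item $Z_w \smallsetminus Z_w^\circ$ has codimension at least $2$ in $Z_w$.
\item $Z_w^\circ$ is smooth over $\Z$. Over the locus where all the $h_\beta \circ \nu_1$ are invertible, the first projection $Z_w \to \wg$ is an isomorphism.
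\item There is an isomorphism $j^*\calK_{\uw} \cong \calO_{Z_w^\circ}$ under which $j^*u_{\uw}$ is the restriction of functions.
\end{enumerate}
\end{lem}

\begin{proof}
The $h_\beta$ define distinct prime divisors of $\frakt^*$, and the complement of $U^\circ$ is the union of their pairwise intersections. So it has codimension at least $2$. The fibers of $\nu_1 : Z \to \frakt^*$ have dimension $2N$ by \S\ref{ss:notation}(b), whence $\dim(Z_w \smallsetminus Z_w^\circ) \leq d-1$. This proves (1).

The other assertions are local over $U^\circ$, so we work over one $U=U_\beta$. Put $V_k=s_{k+1}\cdots s_nU$. By \S\ref{ss:notation}(c), the factor $\calK_{s_k}$ of $\calK_{\uw}$ then enters only through the restriction of $Z_{s_k}$ to $\nu^{-1}(V_k) \times \nu^{-1}(s_kV_k)$. By Lemma \ref{lem:Zs}(1), this restriction is the graph of an isomorphism if $h_{\alpha_k}$ is invertible on $V_k$. Equivalently, $h_{\beta_k}$ should be invertible on $U$, where $\beta_k=s_n\cdots s_{k+1}(\alpha_k)$.

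Since $\uw$ is reduced, the $\beta_k$ are distinct positive roots. So all the factors, with at most one exception, are graphs of isomorphisms. There is no exception over the smaller open set where $h_\beta$ is also invertible.

Convolution with the graph of an isomorphism only transports sheaves along that isomorphism. Consequently, on $\nu^{-1}(U) \times \wg$, the morphism $u_{\uw}$ is the restriction of functions to a closed subscheme $Y$, which is isomorphic to a nonempty open subscheme of $\wg$ or of one $Z_{s_k}$. In particular $Y$ is smooth and integral, of dimension $d+1$. It lies in $Z$, so it is the part of some $Z_v$ over $U$. Finally $\nu_2=w\nu_1$ on $Y$, which forces $v=w$ by \S\ref{ss:notation}(b) and (c).
\end{proof}

\subsection{Normality}

Put $\calJ_w=Rj_*\calO_{Z_w^\circ}$. By Lemma \ref{lem:codim1}(3), we have morphisms
\begin{equation}
\label{eq:chain}
\calO \xrightarrow{\ u_{\uw}\ } \calK_{\uw} \longrightarrow Rj_*j^*\calK_{\uw} \cong \calJ_w,
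\end{equation}
whose composition is given by restriction of functions. This composition depends only on $w$, and so does
\[
\calF_w=\mathrm{Cone}(\calO \to \calJ_w),
\]
up to isomorphism. We do not yet know the same for $\calK_{\uw}$.

The functor $Rj_*j^*$ is the tensor product with a complex pulled back from the first factor, so it commutes with left convolution. Hence, if $sw>w$, the functor $\calK_s \star (-)$ carries the diagram \eqref{eq:chain} for $\uw$ to the diagram \eqref{eq:chain} for the word $s\uw$. In particular $\calK_s \star \calF_w \cong \calF_{sw}$.

\begin{prop}
\label{prop:normal}
Each $Z_w$ is normal, and $\calH^0(\calJ_w)=\calO_{Z_w}$.
\end{prop}

\begin{proof}
The normalization $f : \widetilde{Z}_w \to Z_w$ is finite. By Lemma \ref{lem:codim1}, it is an isomorphism over $Z_w^\circ$, and the complement of $Z_w^\circ$ in $\widetilde{Z}_w$ has codimension at least $2$. Thus $\calH^0(\calJ_w)=f_*\calO_{\widetilde{Z}_w}$, and
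\[
\calH^0(\calF_w)=f_*\calO_{\widetilde{Z}_w}/\calO_{Z_w}.
\]
This sheaf is coherent. Its support is the non-normal locus, which is $\Gm$-stable and misses $\Omega$ by \S\ref{ss:notation}(d). It vanishes by Proposition \ref{prop:vanishing}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernels} for $\wg$}

\begin{proof}[Proof of {\rm (1)}]
We show by induction on the length that $u_{\uw}$ identifies $\calK_{\uw}$ with the quotient $\calO_{Z_w}$ of $\calO$. This is clear for the empty word. Assume it for $\uw$, and let $sw>w$. Then
\[
\calK_{s\uw}=R\bar p_{2*}L\bar p_1^*\calO_{Z_w}.
\]
The functor $R^1\bar p_{2*}$ is right exact and kills the structure sheaf, so it kills its quotient $\bar p_1^*\calO_{Z_w}$. Hence $\calK_{s\uw}$ lives in degrees $\leq 0$.

By Proposition \ref{prop:normal}, the cone of $\calK_{\uw} \to \calJ_w$ lives in degrees $\geq 1$. Convolution with $\calK_s$ lowers degrees by at most one, so the cone of $\calK_{s\uw} \to \calJ_{sw}$ lives in degrees $\geq 0$. It follows that $\calK_{s\uw}$ is a sheaf, and that it injects into $\calH^0(\calJ_{sw})=\calO_{Z_{sw}}$. The composition
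\[
\calO \xrightarrow{\ u_{s\uw}\ } \calK_{s\uw} \hookrightarrow \calO_{Z_{sw}}
\]
is the restriction of functions, which is surjective. So the injection is an isomorphism, and the induction is complete.

Both $\calK_{\uw}$ and $u_{\uw}$ are defined in the equivariant derived category. Hence the isomorphism $\calO_{Z_w} \cong \calK_{\uw}$ induced by $u_{\uw}$ is equivariant.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $\bbD=R\mathcal{H}\mathit{om}(-,\calO)[d]$. Grothendieck duality for $\bar p_2$ and Lemma \ref{lem:Zs}(3) give
\[
\bbD(\calK_s \star \calF) \cong \calK_s^\dagger \star \bbD\calF
\]
for $\calF \in \calD^b\Coh(\wg \times \wg)$. By (1) we deduce that $\bbD\calO_{Z_{sw}} \cong \calK_s^\dagger \star \bbD\calO_{Z_w}$ when $sw>w$.

For $m \neq 0$, the sheaf $\calH^m(\bbD\calO_{Z_w})=\mathcal{E}\mathit{xt}^{d+m}(\calO_{Z_w},\calO)$ is coherent and $\Gm$-equivariant. It vanishes on $\Omega$, where $Z_w$ is empty or smooth of codimension $d$. By Proposition \ref{prop:vanishing} it vanishes everywhere. As $\wg \times \wg$ is regular, this means that $Z_w$ is Cohen--Macaulay.

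The canonical bundle of $\wg$ being trivial, $\bbD\calO_{Z_w}$ is the dualizing sheaf of $Z_w$, and $\bbD\calO_\Delta \cong \calO_\Delta$. Therefore
\[
\omega_{Z_w} \cong \calK_{s_1}^\dagger \star \cdots \star \calK_{s_n}^\dagger.
\]
We conclude by Lemma \ref{lem:Zs}(4), with $\lambda=\rho$.
\end{proof}

\section{Construction of the action}
\label{sec:action}

\subsection{The relations on $\wg$}
\label{ss:relations}

Assign to $T_s$ the kernel $\calK_s\langle 1\rangle$, and to $\theta_\lambda$ the kernel $\calO_\Delta(\lambda)$. These kernels are invertible, the first by Proposition \ref{prop:inverse}.

The two sides of relation (i) are reduced words for the same element of $W$, so this relation follows from Theorem \ref{thm:kernels}(1). Relation (ii) is clear. If $\langle\lambda,\alpha^\vee\rangle=0$, then $\calO_\calB(\lambda)$ descends to $\calP_s$, so $\calO_{Z_s}(\lambda,0) \cong \calO_{Z_s}(0,\lambda)$. This is (iii). If $\langle\lambda,\alpha^\vee\rangle=1$, then by Proposition \ref{prop:inverse} and Lemma \ref{lem:Zs}(4) the inverse of $\calK_s\langle 1\rangle$ is
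\[
\calK_s^\dagger\langle 1\rangle \ \cong \ \calO_\Delta(\lambda-\alpha) \star \calK_s\langle 1\rangle \star \calO_\Delta(-\lambda).
\]
This is the relation $T_s^{-1}=\theta_{\lambda-\alpha}T_s\theta_{-\lambda}$, which is equivalent to (iv). Theorem \ref{thm:action} is proved for $\wg$.

\subsection{The case of $\wN$}
\label{ss:springer}

The scheme $Z_w$ is Cohen--Macaulay, $\frakt^*$ is regular, and the fibers of $\nu_1 : Z_w \to \frakt^*$ have dimension at most $2N=\dim Z_w-\dim\frakt^*$. So $\nu_1$ is flat \cite[Theorem 23.1]{Ma}. Its zero fiber $Z_w'$ is thus flat over $\Z$, and is cut out in $Z_w$ by a regular sequence of global functions. Hence $Z_w'$ is Cohen--Macaulay, and
\begin{equation}
\label{eq:restriction}
L(i \times \id)^*\calO_{Z_w} \cong (\id \times i)_*\calO_{Z_w'}, \qquad
L(i \times \id)^*\omega_{Z_w} \cong (\id \times i)_*\omega_{Z_w'}.
\end{equation}
The first isomorphism is equivariant.

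Let $\Gamma \subset \wN \times \wg$ be the graph of $i$. For kernels $\calK$ on $\wg \times \wg$ and $\calK'$ on $\wN \times \wN$, we have
\[
\calK \star \calO_\Gamma \cong L(i \times \id)^*\calK, \qquad
\calO_\Gamma \star \calK' \cong (\id \times i)_*\calK'.
\]
Say that $\calK$ and $\calK'$ \emph{match} if these two objects are isomorphic. By associativity, products of matching kernels match. By \eqref{eq:restriction}, $\calO_{Z_w}(\lambda,\mu)$ matches $\calO_{Z_w'}(\lambda,\mu)$, and $\omega_{Z_w}$ matches $\omega_{Z_w'}$. Moreover, if $\calK$ matches a sheaf, then every kernel matching $\calK$ is isomorphic to that sheaf. Indeed $(\id \times i)_*$ is exact, conservative, and fully faithful on sheaves.

Each isomorphism in Proposition \ref{prop:inverse}, in Theorem \ref{thm:kernels} for $\wg$, and in \S\ref{ss:relations} amounts to identifying a product of twists of kernels $\calO_{Z_v}$ with one of the sheaves just listed, up to a shift of grading. So the corresponding isomorphism holds on $\wN$. This proves Theorem \ref{thm:kernels} for $\wN$, and gives the action on $\wN$.

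The two kernels attached to any $b \in \Baff$ match, since this is true for the generators and their inverses. The transform with kernel $\calO_\Gamma$ is $i_*$, so $i_*$ intertwines the actions of $b$. Applying this to $b^{-1}$ and passing to left adjoints gives the same for $Li^*$. Both theorems are now proved over $\Z$.

\subsection{Change of scalars}
\label{ss:scalars}

Let $R$ be as in \S\ref{ss:statement}. Derived base change to $R$ commutes with convolution. The schemes $Z_w$ and $Z_w'$ are flat over $\Z$ and Cohen--Macaulay, so their base changes are Cohen--Macaulay, with dualizing sheaves obtained by base change. All the statements therefore carry over, once we know that
\[
Z_w \otimes R=Z_{w,R}.
\]
This is clear for a localization of $\Z$.

Let $R$ be a field. Then $Z_w \otimes R$ has pure dimension $d$, so each of its generic points is the generic point of some $C_{v,R}$. The $h_\beta$ are primitive, hence nonzero in $\frakt_R$. By \S\ref{ss:notation}(b), these generic points lie in the locus where all the $h_\beta \circ \nu_1$ are invertible. On this locus $Z_w \otimes R$ is isomorphic to an open subscheme of $\wg_R$, by Lemma \ref{lem:codim1}(2). So $Z_w \otimes R$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral. It contains $C_{w,R}$, which has the same dimension, so it equals $Z_{w,R}$. This completes the proof of Theorems \ref{thm:action} and \ref{thm:kernels}. \qed

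\begin{remark}
In \cite[\S 4]{BR} convolution is also defined on the derived fiber products over $\frakg^*$. Direct image takes that product to ours. Our generators are sheaves on the ordinary fiber products, and every relation above was obtained by identifying convolutions with sheaves in degree $0$. As in \S\ref{ss:springer}, such an identification can be checked after direct image under a closed embedding. So the relations also hold over $\frakg^*$, and the action is geometric in the sense of \emph{loc.~cit.} The general base change formalism of \cite[\S\S 3--5]{BR}, which transports such an action to other schemes over $\frakg^*$, is not reproved here.
\end{remark}

\begin{thebibliography}{BMR2}

\bibitem[BLM]{BLM} R.~Bezrukavnikov, I.~Losev, X.~Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.

\bibitem[BM]{BM} R.~Bezrukavnikov, I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, with an appendix by E.~Sommers, Ann. of Math. \textbf{178} (2013), 835--919.

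\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008), 945--991.

\bibitem[BMR2]{BMR2} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, \emph{Singular localization and intertwining functors for reductive Lie algebras in prime characteristic}, Nagoya Math. J. \textbf{184} (2006), 1--55.

\bibitem[BR]{BR} R.~Bezrukavnikov, S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 535--599; arXiv:1101.3702.

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[BHS]{BHS} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

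\bibitem[Br]{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85; arXiv:math/0410240.

\bibitem[CK]{CK} S.~Cautis, J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. \textbf{148} (2012), 464--506.

\bibitem[DV]{DV} D.~Davis, K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[KT]{KT} M.~Khovanov, R.~Thomas, \emph{Braid cobordisms, triangulated categories, and flag varieties}, Homology Homotopy Appl. \textbf{9} (2007), 19--94.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MR]{MR} C.~Mautner, S.~Riche, \emph{On the exotic t-structure in positive characteristic}, arXiv:1412.6818.

\bibitem[Ri]{Ri} S.~Riche, \emph{Geometric braid group action on derived categories of coherent sheaves}, with a joint appendix with R.~Bezrukavnikov, Represent. Theory \textbf{12} (2008), 131--169.

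\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Line bundles on Schubert varieties}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 499--528.

\end{thebibliography}

\end{document}
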